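# Islands of Lorenz Renormalization Need Not Shrink

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martens and de Melo conjectured that in a monotone Lorenz family the islands of renormalizable maps shrink as the period grows. This is shown to fail in every monotone family, and inside every archipelago. For rotation types in the standard family, the size is governed by the length of a continued fraction and not by the period. It also follows that the zero entropy locus of a monotone family is never locally connected.

## 1. Introduction

The purpose of this paper is to measure the windows of renormalization in the parameter plane of Lorenz maps. Martens and de Melo [MM] proved that a monotone family realizes every combinatorial type, and that each type of renormalization gives rise to an island carrying a new full family. Their Conjecture 1.19 asserts that the diameter of these islands tends to zero as the period tends to infinity. We disprove it and identify what does control the size for a basic class of islands.

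**Definition 1.1.** Fix $\rho>1$. A *Lorenz map* $f$ consists of increasing branches $f_-:[P,0]\to[P,Q]$ and $f_+:[0,Q]\to[P,Q]$ fixing $P$ and $Q$, where $f_\pm(x)=\tilde f_\pm(|x|^\rho)$ and the $\tilde f_\pm$ are $C^3$ diffeomorphisms. Itineraries are written with the letters $L$ and $R$.

A *renormalization of type* $(\alpha,\beta)$ is a first return map to an interval $[p,q]$, $p<0<q$, that fixes $p$ and $q$, follows the word $\alpha$ on $[p,0)$ and the word $\beta$ on $(0,q]$, and satisfies
$$0\le f^{|\alpha|}(0_-)\le q,\qquad p\le f^{|\beta|}(0_+)\le 0 .$$
Its *periods* are $|\alpha|$ and $|\beta|$.

**Definition 1.2.** A *monotone family* is a continuous family $F_\lambda=(\phi_s,\psi_t)$, $\lambda=(s,t)\in[0,1]^2$, of Lorenz maps of $[-1,1]$ such that

1) the branches have negative Schwarzian derivative, and $DF_\lambda(\pm1)>1$;
2) away from $\pm 1$, the branches increase strictly with their parameters;
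3) $\phi_s(0)$ runs from $0$ to $1$, and $\psi_t(0)$ runs from $-1$ to $0$.

The *archipelago* $A_\tau$ is the set of parameters with a renormalization of type $\tau$. An *island* is a component of its interior. An island is *full* if its renormalizations form a full family in the sense of [MM].

**Theorem 1.3.** *In every monotone family, every archipelago contains a sequence of full islands whose two periods tend to infinity and whose diameters are bounded away from zero.*

The islands we use come from rational rotations. Each rational $r\in(0,1)$ defines a *rotation type*, described in section 2, with archipelago $A_r$. Its periods equal the denominator of $r$. Let $n(r)$ be the length of the continued fraction of $r$.

The *standard family* is
$$f_-(x)=s-(1+s)|x|^\rho,\qquad f_+(x)=-t+(1+t)x^\rho,\qquad (s,t)\in[0,1]^2 .$$
It is monotone once $t$ is replaced by $1-t$.

**Theorem 1.4.** *For every $\rho>1$ and $k\ge 2$ there are $C>1$ and $\mu<1$ such that, in the standard family,*
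$$C^{-n(r)}\le \operatorname{diam}A_r\le C\mu^{n(r)}\qquad\text{for all rational } r\in[1/k,\,1-1/k].$$
*The lower bound already holds for a full island of $A_r$.*

So these archipelagoes shrink if and only if $n(r)\to\infty$, whatever the sizes of the partial quotients.

The entropy of a Lorenz map is the exponential growth rate of the number of branches of its iterates.

**Theorem 1.5.** *In every monotone family, the set of parameters with zero entropy is not locally connected.*

One might try to save the conjecture by restricting it to nested islands. This also fails for some families.

**Theorem 1.6.** *Let $f$ be an infinitely renormalizable member of a monotone family. Then $f$ belongs to a monotone family that contains an arc of smooth conjugates of $f$. This arc lies in an infinite nested sequence of islands.*

### Conjectures and Remarks

Comb structures in the boundary of chaos of circle endomorphisms were described by Friedman and Tresser [FT]. Isentropes of real polynomials that are not locally connected were found by Bruin and van Strien [BS] and by Kozlovski [K]. Theorem 1.5 is a Lorenz counterpart of these results.

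The estimates of section 3 adapt the cross-ratio method of Świątek [S] and Herman [H]; see also [FM, §3]. Our maps are neither continuous nor injective, so we apply the method to a periodic orbit, which hides both defects.

These results settle one conjecture of [MM]. They fall short of the universality problem for arbitrary exponents. They do not address the convergence of renormalization (see [W]), nor Conjecture 1.15 of [MM] on exponents below one. Theorem 1.6 uses specially chosen families, and the following remains open.

**Conjecture 1.7.** *In the standard family, every infinite nested sequence of islands shrinks to a point.*

### Notation

The critical values are $v_-=f(0_-)$ and $v_+=f(0_+)$. When $v_+<0<v_-$, the *overlap* of $f$ is
$$\mathcal O(f)=f^2(0_-)-f^2(0_+)=f_+(v_-)-f_-(v_+).$$

Let $\mathcal L(K)$ be the set of Lorenz maps with negative Schwarzian derivative, with domain in $[-K,K]$, and with
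$$K^{-1}|x|^{\rho-1}\le Df(x)\le K|x|^{\rho-1}.$$
By compactness, each monotone family lies in some $\mathcal L(K)$.

In sections 3 and 4, the letters $c$ and $C$ denote positive constants depending only on $\rho$, $K$ and $k$. We write $A\asymp B$ when $c\le A/B\le C$.

## 2. Combinatorial Properties of Rotation Types

Write $\tau*\sigma$ for the type obtained by substituting the two words of $\tau$ for the letters $L$ and $R$ in the words of $\sigma$. We use the following results of [MM].

**(F1)** For a map with negative Schwarzian derivative, the endpoints of a renormalization interval are hyperbolic repelling periodic points [MM, Lemma 3.1].

**(F2)** A renormalization of type $\tau*\sigma$ is a renormalization of type $\sigma$ of a renormalization of type $\tau$. In particular $A_{\tau*\sigma}\subset A_\tau$ [MM, Lemma 3.2, Proposition 3.3].

**(F3)** In a monotone family, the archipelago of every type is closed and contains a full island. The closure of this island contains parameters at which the pair $(f^{|\alpha|}(0_-),f^{|\beta|}(0_+))$ equals $(0,0)$, $(q,p)$ and $(q,0)$ respectively. These are called a *trivial point*, a *full branch point* and a *vertex* [MM, Lemma 5.6, Proposition 6.1, Theorem 1.9].

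Let $r=m/a$ in lowest terms. Consider the rotation $i\mapsto i+m \pmod a$ of $\{0,\dots,a-1\}$. Give $i$ the letter $L$ if $i<a-m$, and the letter $R$ otherwise. Let $\alpha_r$ and $\beta_r$ be the itineraries of length $a$ of the adjacent points $a-m-1$ and $a-m$.

After two steps these points are adjacent again, and they carry equal letters until they return. Hence
$$\alpha_r=LRw,\qquad \beta_r=RLw$$
with the same word $w$. The pair $(\alpha_r,\beta_r)$ is the *rotation type* $r$. These are the types of renormalization that occur for $\beta$-transformations [G].

**Lemma 2.1.** *Let $f$ have negative Schwarzian derivative and a renormalization of rotation type $r=m/a$ on $[p,q]$. Then*

1) *$p$ and $q$ lie on one periodic orbit $X$, which is ordered like the rotation;*
2) *$f^{a-2}$ maps $[f^2(p),f^2(q)]$ diffeomorphically onto $[p,q]$;*
3) *$f^2(p)\le f^2(0_+)\le f^2(0_-)\le f^2(q)$;*
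4) *$\mathcal O(f)=0$ if $f^a(0_-)=f^a(0_+)=0$, and $f^2(0_-)=f^2(q)$ if $f^a(0_-)=q$.*

*Proof.* The orbit of $p$ contains a point $q'$ with itinerary $\beta_r^\infty$. By (F1), both $q$ and $q'$ are repelling fixed points of the same branch of $f^a$. The Minimum Principle [MS] gives $Df^a>1$ between them, so $q=q'$. The points of the orbit are ordered by their itineraries, and 1) follows.

The points $f^2(p)$, $f^2(q)$ and $f^2(0_\pm)$ all belong to the branch of $f^{a-2}$ with word $w$. This branch is increasing and sends them to $p$, $q$ and $f^a(0_\pm)$. Since $p\le f^a(0_+)\le0\le f^a(0_-)\le q$, we obtain 2), 3) and 4). $\square$ (Lemma 2.1)

## 3. Real Bounds

**Proposition 3.1.** *Given $\rho$, $K$ and $k$, there are $C>1$ and $\mu<1$ with the following property. Suppose $f\in\mathcal L(K)$ has a renormalization of rotation type $r=m/a\in[1/k,1-1/k]$ on $[p,q]$, and let $n=n(r)$. Then*

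1) *$C^{-1}\le |p|/q\le C$ and $C^{-n}\le q-p\le C\mu^n$;*
2) *$0\le\mathcal O(f)\le C\mu^n$;*
3) *$\mathcal O(f)\ge C^{-n}$ if $f^a(0_-)=q$.*

Fix such a map $f$ for the rest of the section.

**Lemma 3.2.** *$v_-\asymp|v_+|\asymp 1$.*

*Proof.* Put $y_j=f_-^j(v_+)$ for as long as this is defined. By Lemma 2.1,
$$v_+\le f(q)\le f^2(p)\le y_1\le f_+(v_-)\le v_++Cv_-^\rho .$$
Since $f_-$ is Lipschitz, $0\le y_{j+1}-y_j\le C^{j+1}v_-^\rho$.

By monotonicity, $y_j\ge f^{j+1}(p)$ for $j\ge1$. The orbit of $p$ has at most $k$ consecutive negative points, so $y_j\ge0$ for some $j\le k+1$. Thus $|v_+|\le Cv_-^\rho$.

Symmetrically, $v_-\le C|v_+|^\rho$. As $\rho>1$, both numbers are bounded below. $\square$ (Lemma 3.2)

Identify the endpoints of $[v_+,v_-]$ to form a circle. Lift $X$ to an increasing sequence $(x_i)_{i\in\mathbb Z}$, with $[x_0,x_1]$ a lift of $[p,q]$. Put $g(x_i)=x_{i+m}$, and let $g$ act on intervals with endpoints in this sequence.

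Two of the gaps of $X$ in the circle are *exceptional*:
$$J=[p,q],\qquad W=[f(p),v_-]\cup[v_+,f(q)].$$
On every other gap, $g$ acts as $f$ does.

Let $\omega$ be the lift of the measure $|x|^{\rho-1}dx$. Then
$$|g(I)|\asymp\omega(I)\tag{1}$$
for every interval $I$ with endpoints in the sequence. It suffices to check this on gaps, and it is clear for those that are not exceptional. The gap $g(J)=W$ consists of $f([p,0))$ and $f((0,q])$. By Lemma 2.1(3), the gap $g(W)=[f^2(p),f^2(q)]$ is the union of the images of the two parts of $W$. So (1) holds for these two gaps as well.

Let $d(x)$ be the distance from $x$ to the set of lifts of $0$. By Lemma 3.2, the density of $\omega$ is comparable to $d^{\rho-1}$. Therefore
$$\omega(I)\asymp|I|\,\sup_I d^{\rho-1}.\tag{2}$$

For three consecutive intervals $I_1,I_2,I_3$ define
$$\operatorname{Cr}(I_1,I_2,I_3)=\frac{|I_1|}{|I_1\cup I_2|}\cdot\frac{|I_3|}{|I_2\cup I_3|}.$$
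If their union contains no exceptional gap, then $g$ does not increase $\operatorname{Cr}$, because $f$ has negative Schwarzian derivative. In every case, (1) and (2) show that $g$ multiplies $\operatorname{Cr}$ by at most $C$.

Run Euclid's algorithm on $a$ and $m$. It gives remainders
$$m=\ell_0>\ell_1>\dots>\ell_{n-1}=1,\qquad \ell_n=0 .$$
Let $1=t_0\le t_1<\dots<t_n=a$ be the denominators of the convergents of $r$. For $0\le j<n$ we have the following standard facts:

- $t_jm\equiv(-1)^j\ell_j\pmod a$;
- the points $im$, $0\le i<t_{j+1}$, cut $\mathbb Z/a\mathbb Z$ into arcs of length $\ell_j$ or $\ell_j+\ell_{j+1}$.

Consider a triple whose union consists of at most $3\ell_j$ gaps. Among any $t_{j+1}$ consecutive images of it, at most six contain an exceptional gap. Consequently, for every such triple,
$$\operatorname{Cr}\big(g^i(I_1),g^i(I_2),g^i(I_3)\big)\le C\operatorname{Cr}(I_1,I_2,I_3),\qquad 0\le i\le5t_{j+1}.\tag{3}$$

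**Lemma 3.3.** *For all $0\le j<n$ and all $i$,*
$$x_{i+\ell_j}-x_i\asymp x_i-x_{i-\ell_j}.$$

*Proof.* Write $\ell=\ell_j$ and $\Delta(i)=[x_i,x_{i+\ell}]$, and set
$$\chi(i)=\operatorname{Cr}\big(\Delta(i-\ell),\Delta(i),\Delta(i+\ell)\big).$$
A lower bound on $\chi(i)$ means that neither neighbour is much shorter than $\Delta(i)$. So it suffices to prove $\chi(i)\ge c$ for all $i$.

Choose $i_0$ for which $\delta=|\Delta(i_0)|$ is minimal. Then $\chi(i_0)\ge1/4$.

Put $i_u=i_0-(-1)^ju\ell$ for $u=1,\dots,5$. Up to a deck translation, $g^{ut_j}$ carries the triple at $i_u$ to the triple at $i_0$. By (3), $\chi(i_u)\ge c$. It follows inductively that each of the six consecutive intervals $\Delta(i_0),\dots,\Delta(i_5)$ has length at most $C\delta$. Let $T$ be their union.

Every interval $\Delta(i)\subset T$ has length between $\delta$ and $C\delta$. Hence every triple contained in $T$ has $\chi\ge c$.

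Now let $i$ be arbitrary. The triple at $i$ covers $3\ell$ gaps, while $T$ covers $6\ell$. The first $t_{j+1}$ images of $i$ leave arcs of length less than $2\ell$. So one of the first $t_{j+1}$ images of the triple lies in a deck translate of $T$. By (3), $\chi(i)\ge c$. $\square$ (Lemma 3.3)

In particular, two intervals of $\ell_j$ gaps each, whose initial indices differ by at most $3\ell_j$, have comparable lengths. Put $D_j=x_{\ell_j}-x_0$.

**Lemma 3.4.** *$D_0\asymp1$. Moreover, $D_{j+1}\ge cD_j$ for $j\le n-2$, and $D_j\ge(1+c)D_{j+2}$ for $j\le n-3$.*

*Proof.* The circle has length comparable to $1$ and is covered by $k$ consecutive intervals of $m$ gaps. So Lemma 3.3 gives $D_0\asymp1$. The last inequality follows from Lemma 3.3 and $\ell_j\ge2\ell_{j+2}$.

For the middle inequality, write $\ell=\ell_j$, $\ell'=\ell_{j+1}$ and $\theta=D_{j+1}/D_j\le 1$. Consider the triple with endpoints
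$$x_0,\quad x_{\ell'},\quad x_{\ell'+\ell},\quad x_{\ell'+2\ell}.$$
Its first interval contains a lift of $0$. By (1) and (2), the image of this interval has length at most $CD_{j+1}^\rho$. The image of the union of the first two intervals has length at least $cD_j^\rho$.

So after one application of $g$ the cross-ratio is at most $C\theta^\rho$. By (3), this bound persists, with a larger constant, up to time $t_{j+1}$.

At time $t_{j+1}$ all four indices have moved by $\pm\ell'$ modulo $a$. By Lemma 3.3, the three intervals then have lengths comparable to $D_{j+1}$, $D_j$ and $D_j$. Their cross-ratio is therefore at least $c\theta$.

We conclude that $c\theta\le C\theta^\rho$. Since $\rho>1$, this bounds $\theta$ from below. $\square$ (Lemma 3.4)

*Proof of Proposition 3.1.* Since $D_{n-1}=q-p$, Lemma 3.4 gives
$$C^{-n}\le q-p\le C\mu^n .$$
By (1), (2) and Lemma 3.2,
$$f^2(q)-f^2(p)\asymp|W|\asymp(q-p)^\rho.\tag{4}$$
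Together with Lemma 2.1(3), this proves 2).

The map $\Phi=f^{a-2}$ on $[f^2(p),f^2(q)]$ has non-positive Schwarzian derivative. Hence the product of its derivatives at the two endpoints is at most the square of its mean slope. Using (F1) and (4), we get
$$1\le Df^a(p)\,Df^a(q)\le C\,(|p|q)^{\rho-1}(q-p)^{2-2\rho}.$$
Thus $|p|q\ge c(q-p)^2$, which completes 1).

Finally, suppose $f^a(0_-)=q$. By Lemma 2.1(4) and Lemma 3.2,
$$\mathcal O(f)=f^2(q)-f^2(0_+)\asymp q^\rho .$$
So 3) follows from 1), after enlarging $C$. $\square$ (Proposition 3.1)

## 4. Archipelagoes in the Parameter Plane

For $N\ge2$ put $r_N=N/(2N+1)$. Then $r_N\in[1/3,2/3]$ and $n(r_N)=2$, while the period $2N+1$ tends to infinity.

*Proof of Theorem 1.3.* Fix a type $\tau=(\alpha,\beta)$. For $\lambda\in A_\tau$, let $\hat F_\lambda$ be the corresponding renormalization, on $[p_\lambda,q_\lambda]$ and without rescaling.

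We first show that all the maps $\hat F_\lambda$ lie in one class $\mathcal L(K')$. The left branch maps $[p_\lambda,0]$ over itself, and its image has length at most a constant times $|p_\lambda|^\rho$. So $|p_\lambda|$ is bounded below, and likewise $q_\lambda$. The intermediate iterates of both branches avoid $(p_\lambda,q_\lambda)$, so the derivative of $F_\lambda$ along them is bounded above and below. This proves the assertion.

Let $I_N$ be a full island of type $\tau*r_N$, as given by (F3). By (F2) it lies in $A_\tau$, and both its periods are at least $2N+1$. Let $\lambda_N$ and $\lambda_N'$ be a trivial point and a full branch point in its closure.

By Lemma 2.1(4) and Proposition 3.1(3), applied to the maps $\hat F_\lambda$,
$$\mathcal O(\hat F_{\lambda_N})=0,\qquad \mathcal O(\hat F_{\lambda'_N})\ge C^{-2},$$
with $C$ independent of $N$.

The number $\mathcal O(\hat F_\lambda)$ is the difference of two fixed finite compositions of branches of $F_\lambda$, with words $\alpha\beta$ and $\beta\alpha$, evaluated at $0$. It is therefore uniformly continuous on the compact set $A_\tau$. Hence $|\lambda_N-\lambda_N'|$, and with it $\operatorname{diam}I_N$, is bounded below. $\square$ (Theorem 1.3)

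*Proof of Theorem 1.4.* In the standard family,
$$\mathcal O(s,t)=(1+t)s^\rho+(1+s)t^\rho-s-t .$$
This function is Lipschitz. It vanishes at a trivial point of $A_r$, and it is at least $C^{-n}$ at a full branch point, where $n=n(r)$. Together with (F3), this gives the lower bound.

For the upper bound we may assume that $n$ is large. If $\mathcal O\ge0$ and $s>0$, then $(1+t)s^{\rho-1}\ge1-t^\rho$. Hence
$$\partial_s\mathcal O=\rho(1+t)s^{\rho-1}-(1-t^\rho)\ge(\rho-1)s^{\rho-1}.$$
The same holds with $s$ and $t$ exchanged. On $A_r$ we have $\mathcal O\ge0$, and $s,t\ge c$ by Lemma 3.2. So, starting from any point of $A_r$, an increase of either parameter increases $\mathcal O$ at a rate at least $c$.

Take $(s,t)$ and $(s',t')$ in $A_r$ with $s'\ge s$, and call the corresponding maps $f$ and $h$.

*Case I: $t'\ge t$.* Here
$$c\,(s'-s+t'-t)\le\mathcal O(s',t')-\mathcal O(s,t)\le C\mu^n .$$

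*Case II: $t'<t$.* Put $\delta=\min\{s'-s,\,t-t'\}$. On both branches,
$$h(x)-f(x)\ge\delta(1-|x|^\rho)\ge\tfrac12\delta\,(1-|f(x)|).$$
The orbits of $0_-$ under $f$ and $h$ follow the same word for $a$ steps. So the $h$-orbit stays to the right of the $f$-orbit. Since $|f^a(0_-)|\le1/2$ for large $n$, the last step gives
$$\delta/4\le h^a(0_-)-f^a(0_-)\le C\mu^n .$$

The parameter $(s',t)$ is reached from each of our two parameters by increasing one coordinate. Therefore
$$\mathcal O(s',t)\ge c\max\{s'-s,\,t-t'\}.$$
It also lies within distance $\delta$ of one of them, so $\mathcal O(s',t)\le C\mu^n+C\delta$.

In both cases, the distance between the two parameters is at most $C\mu^n$. $\square$ (Theorem 1.4)

## 5. The Zero Entropy Locus

Let $f$ be a member of a monotone family with $v_+<0<v_-$ and $\mathcal O(f)>0$. By the Minimum Principle, $f_-(x)>x$ on $(-1,0)$ and $f_+(x)<x$ on $(0,1)$. So $[v_+,v_-]$ is invariant.

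Identify the endpoints of this interval to a single point $e$. Then $f$ induces a degree one circle map that is continuous at $0$ and jumps down by $\mathcal O(f)$ at $e$. Let $G$ be the lift that agrees with $f$ on $(v_+,0)$, and define
$$G_l(x)=\inf_{y\ge x}G(y),\qquad G_u(x)=\sup_{y\le x}G(y).$$
These maps are continuous and non-decreasing, and they depend continuously on $f$. Hence so do their rotation numbers $r_l(f)\le r_u(f)$. The rotation number of every periodic orbit of $G$ lies between these two.

We use two known facts.

- If $r_l(f)<r_u(f)$, then $f$ has positive entropy [ALMT].
- Positive entropy persists under small perturbations of the branches, because it is carried by horseshoes [MZ].

**Lemma 5.1.** *If $\mathcal O(f)>0$ and $r_l(f)=r_u(f)$, then this number is rational.*

*Proof.* Suppose the common value is irrational. Then $f(v_-)<v_-$ and $f(v_+)>v_+$, since otherwise $G_u$ or $G_l$ would have an integer rotation number. So the set where $G_l<G_u$ is an open arc around $e$ whose closure avoids $0$.

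Choose circle homeomorphisms $G_0$ and $G_1$ with
$$G_l\le G_0\le G_1\le G_u ,$$
such that $G_0$ is a $C^2$ local diffeomorphism away from $0$, and $G_1-G_0\ge\delta>0$ on an open neighbourhood $V$ of $e$. Both maps have the same irrational rotation number.

**Claim.** *The minimal set of $G_0$ does not meet $V$.*

Otherwise it contains a point $y\in G_0(V)$ that is approached from the left by its own forward orbit. Normalize the circle to length one. We can then find integers $i>0$ and $j$ such that $G_0^{i-1}(y)$ projects into $V$ and
$$y+j-\delta<G_0^i(y)<y+j .$$
It follows that
$$G_1^i(y)\ge G_1\big(G_0^{i-1}(y)\big)>y+j .$$
So $j/i$ lies between the rotation numbers of $G_0$ and $G_1$. This is impossible, and the Claim is proved.

The minimal set therefore also avoids $G_0^{-1}(V)$, which is a neighbourhood of $0$. Modify $G_0$ inside this neighbourhood to obtain a $C^2$ diffeomorphism. The new map has the same irrational rotation number and a proper closed invariant subset. This contradicts Denjoy's theorem [MS]. $\square$ (Lemma 5.1)

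*Proof of Theorem 1.5.* Let $Z$ be the zero entropy locus. It is closed, by the second fact above. Using (F3), choose a vertex $\lambda_N$ of $A_{r_N}$.

At $\lambda_N$, the right branch of the renormalization maps $[0,q]$ onto itself. So the only itineraries of the renormalization are $L^\infty$ and $L^iR^\infty$. Every point of $[v_+,v_-]$ enters $[p,q]$ in bounded time. Every other orbit has a constant itinerary until it enters $[v_+,v_-]$. Thus the number of branches of the iterates grows polynomially, and $\lambda_N\in Z$.

By Proposition 3.1(3) and Lemma 3.2, the numbers $\mathcal O$, $v_-$ and $|v_+|$ at $\lambda_N$ are bounded below independently of $N$. Pass to a subsequence converging to some $\lambda_*\in Z$. These three numbers are positive on a neighbourhood $U$ of $\lambda_*$.

On $Z\cap U$ we have $r_l=r_u$. This function is continuous, and by Lemma 5.1 it takes only rational values. So it is constant on each connected subset of $Z\cap U$.

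Its value at $\lambda_N$ is $r_N$, and the numbers $r_N$ are distinct. Therefore $\lambda_*$ has no connected neighbourhood in $Z$ contained in $U$. $\square$ (Theorem 1.5)

## 6. Nested Islands

**Lemma 6.1.** *Let $f$ be a Lorenz map of $[-1,1]$ with negative Schwarzian derivative and $-1<v_+<0<v_-<1$. There is a smooth vector field $\xi$ on $[-1,1]$, vanishing at $0$ and $\pm1$ and linear near $0$, such that*
$$\xi\circ f-Df\cdot\xi$$
*is positive on $(-1,0]$ for the left branch and negative on $[0,1)$ for the right branch.*

*Proof.* First take $\xi_0(x)=x(1-|x|)$. By symmetry it suffices to consider the left branch. Let $z\in(-1,0)$ be the point with $f(z)=0$.

On $[z,0]$ both $\xi_0\circ f$ and $-Df\cdot\xi_0$ are non-negative, and they do not vanish simultaneously.

On $(-1,z)$ the required inequality says that $f$ strictly expands $dx/|\xi_0(x)|$, which is the hyperbolic metric of $(-1,0)$. This holds for two reasons. The map $f:(-1,z)\to(-1,0)$ expands hyperbolic metrics, since it has negative Schwarzian derivative. And the hyperbolic metric of $(-1,z)$ is strictly larger than that of $(-1,0)$.

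Now make a uniformly small change to $\xi_0$ in a small neighbourhood of $0$, so that it becomes smooth and linear near $0$. This affects the expression only near $0$ and near the two preimages of $0$. There the expression is bounded away from zero, so its sign is preserved. $\square$ (Lemma 6.1)

*Proof of Theorem 1.6.* Since $f$ is infinitely renormalizable, Lemma 6.1 applies. Let $h_u$ be the flow of $\xi$, and put
$$\phi_u=h_u\circ f_-\circ h_{-u},\qquad \psi_{-u}=h_u\circ f_+\circ h_{-u}.$$
By Lemma 6.1, $\phi_s$ increases strictly with $s$ and $\psi_t$ increases strictly with $t$, away from $\pm1$.

Since $h_u$ is linear near $0$, these branches have exponent $\rho$. Their multipliers at $\pm1$ are those of $f$. The Schwarzian derivative of $f$ is bounded above by a negative constant, so these branches also have negative Schwarzian derivative for $|u|\le\varepsilon$, with $\varepsilon$ small.

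Extend the family $\phi_s$ beyond $s=\pm\varepsilon$ by composing $\phi_{\pm\varepsilon}$ on the left with the Möbius maps
$$M_b(y)=-1+\frac{y+1}{1-b(y+1)} .$$
These fix $-1$ with derivative one and increase with $b$. Let $b$ vary until the critical value reaches $1$ in one direction and $0$ in the other. Extend $\psi_t$ symmetrically. After reparametrization, $(\phi_s,\psi_t)$ is a monotone family.

On the arc $\{(u,-u):|u|\le\varepsilon\}$, every map is smoothly conjugate to $f$. Consider any one of the renormalizations of $f$. Along the arc its defining inequalities are strict, since equality would make a critical orbit finite. Its endpoints are hyperbolic by (F1).

So the arc lies in the interior of the corresponding archipelago, and hence in a single island. By (F2), the islands obtained from the successive renormalizations are nested. $\square$ (Theorem 1.6)
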